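# A short proof of the Fomin–Shustin theorem on expressive curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fomin and Shustin characterized the expressive, $L^\infty$-regular real plane curves with real components. We give a short, self-contained proof of their theorem. It uses no blow-ups, δ-invariants, genus formula or pencils, and its only local computation is the chain rule. The same proof extends the theorem from nodes to all real singular points with real branches.

## 1. Introduction

Throughout, $G=G_1\cdots G_s$ is a squarefree polynomial of degree $d\ge1$ whose factors $G_i\in\mathbb R[x,y]$ are irreducible over $\mathbb C$. Put
$$C=\{G=0\}\subset\mathbb C^2,\qquad C_i=\{G_i=0\},\qquad C_{\mathbb R}=C\cap\mathbb R^2 .$$
A *region* is a bounded component of $\mathbb R^2\setminus C_{\mathbb R}$. Let $F(x,y,z)$ be the homogenization of $G$, and let $C_\infty=\{F=z=0\}\subset\mathbb P^2$. We write $(f,g)_p$ for the intersection number at $p$, and $\mu_p$ for the Milnor number of $\{F=0\}$ at $p$. Thus $\mu_p=(f_u,f_v)_p$ for a local equation $f(u,v)$ of this curve.

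The following definitions are those of [FS].

* $C$ is *expressive* if all critical points of $G$ in $\mathbb C^2$ are real and nondegenerate, each region contains exactly one of them, the unbounded components of $\mathbb R^2\setminus C_{\mathbb R}$ contain none, and $C_{\mathbb R}$ is connected and has at least two points.
* $C$ is *$L^\infty$-regular* if the number
$$\lambda_p=(F_x,F_y)_p-\bigl(\mu_p+(F,z)_p-1\bigr)$$
is zero for every $p\in C_\infty$.
* $C_i$ is *polynomial* if it has a generically one-to-one parametrization by two polynomials in $\mathbb C[t]$. It is *trigonometric* if its real point set is parametrized by two real trigonometric polynomials, generically one-to-one on $[0,2\pi)$.
* A singular point of $C$ is *hyperbolic* if it is real and all its local branches are real. A *hyperbolic node* is a transversal crossing of two smooth real branches, or equivalently a real nondegenerate saddle of $G$ on $C$.

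**Theorem 1** (Fomin–Shustin [FS, Theorem 7.17]). *The following are equivalent.*

* **(A)** *$C$ is expressive and $L^\infty$-regular.*
* **(B)** *Each $C_i$ is polynomial or trigonometric, all singular points of $C$ are hyperbolic nodes, and $C_{\mathbb R}$ is connected.*

We prove a more general statement. Let $\rho$ be the number of regions. Let $n\le\infty$ be the number of critical points of $G$ in $\mathbb C^2\setminus C$, counted with multiplicities $(G_x,G_y)_p$. Each region contains an extremum of $G$, so
$$n\ge\rho .$$
Equality holds exactly when the critical points off $C$ consist of one nondegenerate point in each region and nothing else.

**Theorem 2.** *Suppose that $C_{\mathbb R}$ is nonempty and connected and that all singular points of $C$ are hyperbolic. Then the following are equivalent.*

* **(a)** *$n=\rho$ and $C$ is $L^\infty$-regular.*
* **(b)** *Each $C_i$ is polynomial or trigonometric.*

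### Previous work and what is new

The only earlier proof of Theorem 1 that I know is the original one, developed in Sections 1–7 of [FS]. We keep its idea of comparing a complex count of critical points with a real one, and replace each of its three technical parts.

| Task | In [FS] | Here |
|---|---|---|
| Prove $\lambda_p\ge0$ | A ramified base change, then induction on the Milnor number by blow-ups (Proposition 2.5, Lemma 2.7) | The chain rule (Lemma 3) |
| Count the critical points | The δ- and ϰ-invariants, Milnor's formula, Hironaka's genus formula, divides (Propositions 3.2, 3.4, 6.4, 7.1) | The same Lemma 3, Bézout's theorem and Euler characteristics (Propositions 4, 5) |
| Exclude curves of critical points, and components without real points | Three arguments with pencils, with cases according to the branches at infinity (Propositions 7.3, 7.6, 7.16) | One divisibility argument (Lemma 6) |

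The contributions of this note are the shorter proof and Theorem 2. Allowing arbitrary hyperbolic points in the definition of expressivity is suggested in [FS, Remark 5.9], but the characterization there is proved only for nodes.

Some ingredients are classical. Lemma 3(i) is Teissier's lemma [T], with its standard proof. Proposition 4 is a variant of the Euler characteristic formulas for fibres of a polynomial that go back to Suzuki [S] and Hà–Lê [HL]; see [D, GP]. Lemma 7 is a standard fact, found also in [FS, Lemmas 4.7 and 4.13]. All of these are proved below.

We assume only the following textbook material:

* Bézout's theorem;
* the formula $(h,g)_p=\sum_\gamma\operatorname{ord}_t h(\gamma(t))$, where $\gamma$ runs over the parametrized branches of $\{g=0\}$ at $p$, repeated according to their multiplicities in $g$;
* normalization of curves, and basic facts on compact Riemann surfaces and on the Euler characteristic $\chi$.

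## 2. The complex count

**Lemma 3.** *Let $f\in\mathbb C[u,v]$ be coprime to $f_v$, and let $f(0,v)$ vanish at $v=0$ to finite order $m\ge1$. Then*

(i) $(f,f_v)_0=(f_u,f_v)_0+m-1$;

(ii) $(cf-uf_u,\,f_v)_0\ge(f,f_v)_0$ *for every $c\in\mathbb C$.*

*Proof.* Along a branch $\gamma(t)$ of $\{f_v=0\}$ at the origin, the chain rule gives $\dot f=f_u\dot u$. Both $f$ and $u$ vanish at $t=0$, and neither vanishes identically on $\gamma$. So differentiation lowers each of their orders by one, and
$$\operatorname{ord}_t f=\operatorname{ord}_t f_u+\operatorname{ord}_t u .$$
Summing over the branches gives (i), since $(u,f_v)_0=m-1$. The same equality gives $\operatorname{ord}_t(cf-uf_u)\ge\operatorname{ord}_t f$, and summing gives (ii). ∎

Since $G$ is squarefree, $C$ has finitely many singular points. Hence $n<\infty$ if and only if $G_x$ and $G_y$ are coprime.

**Proposition 4.** *If $n<\infty$, then $\lambda_p\ge0$ for all $p\in C_\infty$, and*
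$$n+\sum_{p\in C_\infty}\lambda_p=1-\chi(C).$$

*Proof.* A linear change of $x,y$ preserves the span of $F_x,F_y$, and hence all the numbers in the statement. So we may assume that $y^d$ occurs in $G$. Then $F_y$ is coprime to the squarefree form $F$. It is also coprime to $F_x$, because $n<\infty$ and $z\nmid F_y$. For $p\in\mathbb P^2$ put
$$e_p=(F_x,F_y)_p-(F,F_y)_p .$$
By Bézout's theorem,
$$\sum_{p\in\mathbb P^2}e_p=(d-1)^2-d(d-1)=1-d. \tag{1}$$
We evaluate this sum point by point.

*Points of $\mathbb C^2\setminus C$.* Here $e_p=(G_x,G_y)_p$, so these points contribute $n$.

*Points $p=(a,b)$ of $C$.* Let $m_p$ be the multiplicity of $b$ as a root of $G(a,y)$. Lemma 3(i), applied to $f=G(a+u,b+v)$, gives $e_p=1-m_p$. The projection $x:C\to\mathbb C$ is a $d$-sheeted covering outside finitely many fibres, and the fibre over $a$ has $d-\sum_{x(p)=a}(m_p-1)$ points. By additivity of the Euler characteristic, $\chi(C)=d-\sum_{p\in C}(m_p-1)$. So these points contribute $\chi(C)-d$.

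*Points at infinity.* We use Euler's identity
$$xF_x=d\cdot F-zF_z-yF_y .$$
If $z(p)=0$ and $F(p)\ne0$, it shows that $F_x$ and $F_y$ do not both vanish at $p$, so $e_p=0$. A point $p\in C_\infty$ has the form $(1:b:0)$, and we apply Lemma 3 to $f=F(1,b+v,u)$. Part (i) gives $(F,F_y)_p=\mu_p+(F,z)_p-1$, so $e_p=\lambda_p$. In this chart Euler's identity says that $F_x\equiv d\cdot f-uf_u \pmod{f_v}$, so part (ii) gives $e_p\ge0$.

Thus (1) reads $n+(\chi(C)-d)+\sum\lambda_p=1-d$. ∎

## 3. The real structure

In this section, assume that all singular points of $C$ are hyperbolic.

Let $\pi:N=N_1\sqcup\dots\sqcup N_s\to C$ be the normalization. Each $N_i$ is a connected compact Riemann surface $\widehat N_i$, of genus $g_i$, with a nonempty finite set of *punctures* removed. The punctures are the points where $x$ or $y$ has a pole. Complex conjugation lifts to an antiholomorphic involution $\sigma$ of each $\widehat N_i$, whose fixed set is a finite, possibly empty, union of disjoint circles. Let
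$$k_i\ge1$$
be the number of $\sigma$-orbits of punctures of $N_i$. Thus $k_i=1$ means that there is just one puncture, or just one conjugate pair.

Write $N^\sigma$ for the fixed set of $\sigma$ in $N$. By hyperbolicity, all singular points of $C$ lie in $C_{\mathbb R}$, and
$$\pi^{-1}(C_{\mathbb R})=N^\sigma. \tag{2}$$

**Proposition 5.** *If $n<\infty$ and $C_{\mathbb R}$ is nonempty and connected, then*
$$\boxed{\;(n-\rho)+\sum_{p\in C_\infty}\lambda_p\;=\;2\sum_{i=1}^s\bigl(g_i+(k_i-1)\bigr)\;} \tag{3}$$
*and all the terms $n-\rho$, $\lambda_p$, $g_i$, $k_i-1$ are nonnegative.*

*Proof.* Nonnegativity has already been established.

The set $C_{\mathbb R}$ is a finite connected plane graph with finitely many rays to infinity attached. Deleting the rays changes neither its Euler characteristic nor its bounded faces. So Euler's formula gives $\rho=1-\chi(C_{\mathbb R})$. By Proposition 4, the left side of (3) equals $\chi(C_{\mathbb R})-\chi(C)$.

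By (2), $C$ is obtained from $N$, and $C_{\mathbb R}$ from $N^\sigma$, by the same identifications of finitely many points. Therefore
$$\chi(C_{\mathbb R})-\chi(C)=\chi(N^\sigma)-\chi(N).$$
Suppose $\sigma$ fixes $r_i$ punctures of $N_i$. Then $N_i$ has $2k_i-r_i$ punctures, and $N_i^\sigma$ consists of $r_i$ open arcs and some circles. So
$$\chi(N_i^\sigma)-\chi(N_i)=r_i-(2-2g_i-2k_i+r_i)=2(g_i+k_i-1).$$
Summing over $i$ gives (3). ∎

**Lemma 6.** *Suppose that $k_i=1$ for all $i$. Then $n<\infty$ if and only if $C$ is connected.*

*Proof.* Both directions follow from one observation:

> (∗) A real polynomial with no zero on $C_i$ is constant on $C_i$.

Indeed, such a polynomial defines a meromorphic function on $\widehat N_i$ whose zeros and poles are all punctures. The polynomial is real and the punctures form one $\sigma$-orbit, so the function has the same order at all of them. These orders sum to zero. Hence the function has no poles and is constant.

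Suppose $C$ is connected. Let $K\in\mathbb R[x,y]$ be the greatest common divisor of $G_x$ and $G_y$, so $\deg K<d$. On each irreducible component of $\{K=0\}$, the polynomial $G$ has zero differential and is therefore constant. That constant is nonzero, because $C$ has finitely many singular points. So $K$ has no zero on $C$. By (∗) and connectedness, $K$ takes a single value $c$ on $C$. Then $G$ divides $K-c$, which has degree less than $d$. Hence $K$ is constant and $n<\infty$.

Suppose $C$ is disconnected. Whenever $C_i\cap C_j=\varnothing$, (∗) gives constants $b,b'$ with $G_i\mid G_j-b$ and $G_j\mid G_i-b'$. Comparing degrees, we get $G_j=aG_i+b$ for a constant $a\ne0$. Since $C$ is disconnected, for each $j$ either $C_j$ is disjoint from $C_1$, or both are disjoint from some other component. So every $G_j$ is a polynomial of degree one in $G_1$, and $G=P(G_1)$ with $\deg P=s\ge2$. If $P'(c)=0$, then the whole curve $\{G_1=c\}$ consists of critical points. Hence $n=\infty$. ∎

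The last lemma translates the definitions of polynomial and trigonometric curves into this language.

**Lemma 7.** *$C_i$ is polynomial or trigonometric if and only if $g_i=0$, $k_i=1$, and $C_i$ has a real point.*

*Proof.* A polynomial parametrization is a nonconstant regular map $\mathbb C\to C_i$. A trigonometric one, with parameter $\theta$, is given by Laurent polynomials in $w=e^{\sqrt{-1}\,\theta}$. These define a nonconstant regular map $\mathbb C^*\to C_i$ that carries $w\mapsto1/\bar w$ to complex conjugation.

In either case the map lifts and extends to a holomorphic surjection $\varphi:\mathbb P^1\to\widehat N_i$, so $g_i=0$. The punctures lie in $\{\varphi(\infty)\}$ in the first case, and in the $\sigma$-orbit $\{\varphi(0),\varphi(\infty)\}$ in the second. So $k_i=1$. A trigonometric curve has real points by definition. For a polynomial curve, the only puncture is fixed by $\sigma$. It therefore lies on a fixed circle, whose other points map to real points of $C_i$.

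Conversely, assume the three conditions. By (2), $\sigma$ has a fixed circle on $\widehat N_i\cong\mathbb P^1$. Choose a coordinate $t$ with values $0,1,\infty$ at three fixed points; then $\sigma(t)=\bar t$. If there is one puncture, it is fixed, and we take it as $t=\infty$. Then $x$ and $y$ are polynomials in $t$, with real coefficients.

Otherwise the punctures are $\alpha\ne\bar\alpha$, and $x,y$ are Laurent polynomials in $w=(t-\alpha)/(t-\bar\alpha)$. The set $N_i^\sigma$ is the circle $w=e^{\sqrt{-1}\,\theta}$, on which $x$ and $y$ are real trigonometric polynomials in $\theta$. By (2), this circle maps onto the real point set of $C_i$. In both cases the parametrization is generically one-to-one because $\pi$ is. ∎

## 4. Proofs of the theorems

**Proof of Theorem 2.**

(b)⇒(a). By Lemma 7, each $C_i$ has $g_i=0$ and $k_i=1$, and meets $C_{\mathbb R}$. Since $C_{\mathbb R}$ and all the $C_i$ are connected, so is $C$. By Lemma 6, $n<\infty$. So (3) applies, and its right side is zero. Hence $n=\rho$ and every $\lambda_p$ is zero.

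(a)⇒(b). Here $n=\rho<\infty$, so (3) applies, and its left side is zero. Hence $g_i=0$ and $k_i=1$ for all $i$. By Lemma 6, $C$ is connected. If $s\ge2$, each $C_i$ therefore meets another component. The meeting point is singular on $C$, and hence real. If $s=1$, then $C_1$ has a real point by hypothesis. Now Lemma 7 gives (b). ∎

**Proof of Theorem 1.** Each of (A) and (B) implies:

> (H) $C_{\mathbb R}$ is nonempty and connected, and all singular points of $C$ are hyperbolic nodes.

Under (B), only nonemptiness needs checking, and Lemma 7 gives it. Under (A), a singular point of $C$ is a real nondegenerate critical point of $G$. If it were an extremum, it would be isolated in $C_{\mathbb R}$, which is connected and has at least two points. So it is a saddle.

We may therefore assume (H). Then $C_{\mathbb R}$ is infinite, since a real arc passes through each of its points. The critical points of $G$ on $C$ are the nodes, which are real and nondegenerate. So $C$ is expressive if and only if $n=\rho$, and Theorem 2 gives (A)⇔(B). ∎

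## 5. Three examples

These examples illustrate (3) and Theorem 2 and are not used in the proof.

1. The lemniscate of Bernoulli, $(x^2+y^2)^2-2x^2+2y^2=0$, is rational with two conjugate pairs of punctures. The right side of (3) is $2$. It is accounted for by the two non-real critical points $(0,\pm\sqrt{-1})$, so the curve is $L^\infty$-regular but not expressive.

2. The quintic $t\mapsto(t^2,\ t^{-1}+t^{-2}-t^{-3})$ of [FS, Example 5.11] is expressive and has two real punctures. So (3) gives $\sum\lambda_p=2$. This agrees with the value $12-10$ computed directly there.

3. The deltoid $(2\cos\theta+\cos2\theta,\ 2\sin\theta-\sin2\theta)$ has three real cusps, no other singular points, and one region. Theorem 2 shows that it is $L^\infty$-regular and that its defining quartic has exactly one complex critical point off the curve.

## References

[D] A. H. Durfee, *Five definitions of critical point at infinity*, arXiv:alg-geom/9702019.

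[FS] S. Fomin and E. Shustin, *Expressive curves*, Comm. Amer. Math. Soc. 3 (2023); arXiv:2006.14066. Numbering follows the version dated August 20, 2023.

[GP] J. Gwoździewicz and A. Płoski, *Formulae for the singularities at infinity of plane algebraic curves*, Univ. Iagel. Acta Math. 39 (2001), 109–133.

[HL] Hà Huy Vui and Lê Dũng Tráng, *Sur la topologie des polynômes complexes*, Acta Math. Vietnam. 9 (1984), 21–32.

[S] M. Suzuki, *Propriétés topologiques des polynômes de deux variables complexes, et automorphismes algébriques de l'espace $\mathbb C^2$*, J. Math. Soc. Japan 26 (1974), 241–257.

[T] B. Teissier, *Cycles évanescents, sections planes et conditions de Whitney*, Astérisque 7–8 (1973), 285–362.
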